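\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem,titlesec,indentfirst}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\DeclareMathOperator{\Sec}{Sec}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Ad}{\mathbf{A}_K^S}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\begin{document}

\begin{center}
{\Large\textsc{Strong approximation implies its purity over the\\[2pt] function field of a complex algebraic curve}}

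\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that, for a smooth quasi-projective variety over the function field of a complex curve, strong approximation off a finite set of places survives the removal of a closed subset of codimension at least $2$. This gives one short proof of both of Boughattas's purity theorems, for homogeneous spaces of semisimple groups and for affine complete intersections of low degree.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous montrons que, pour une vari\'et\'e quasi-projective lisse sur le corps des fonctions d'une courbe complexe, l'approximation forte subsiste lorsqu'on retire un ferm\'e de codimension au moins $2$. Les deux th\'eor\`emes de puret\'e de Boughattas en r\'esultent.
\end{abstract}

\section{Introduction}

Deleting a closed subset from a smooth variety is harmless for weak approximation. For strong approximation it creates a new integrality condition at almost every place, and all these conditions must be met at once.

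Over a number field, Wittenberg asked whether strong approximation nevertheless persists when the deleted subset has codimension at least $2$ \cite[Question 2.11]{Wit}. Positive results are known for affine spaces (Cao and Xu \cite{CX}, Wei \cite{Wei}), for quasi-split simply connected semisimple groups (Cao, Liang and Xu \cite{CLX}) and, recently, for projective complete intersections of large dimension (Zhang \cite{Zha}).

From now on, $K$ is the function field of a smooth connected projective curve $\Gamma$ over $\CC$. If $S$ is a finite set of places of $K$, we write $\Ad$ for the ring of adeles off $S$. For a $K$-variety $X$, the set $X(\Ad)$ carries the adelic topology.

\begin{defi}
A $K$-variety $X$ satisfies \emph{strong approximation off $S$} if $X(K)$ is dense in $X(\Ad)$, or if $X(K_v)=\emptyset$ for some $v\in S$. It satisfies \emph{purity of strong approximation off $S$} if $X\setminus Z$ satisfies strong approximation off $S$ for every closed subset $Z\subset X$ of codimension at least $2$.
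\end{defi}

For $S\neq\emptyset$, strong approximation was proved by Chen and Zhu \cite{CZ} for affine complete intersections of low degree, and by Colliot-Th\'el\`ene \cite{CT} for homogeneous spaces of semisimple groups. Boughattas \cite{Bou} then established purity in both cases, by two different arguments. For homogeneous spaces he develops fibration and descent methods for purity, and applies them to a fibration over a toric variety built from the Bruhat decomposition. For complete intersections he develops a deformation theory for morphisms of pairs, applies it to conics tangent to the boundary, and compares their parameter space with a stack of stable log maps. He leaves the general case open:

\begin{quest}[{\cite[Question 1.4]{Bou}}]\label{quest}
For a smooth $K$-variety, does strong approximation off $S$ imply purity of strong approximation off $S$?
\end{quest}

In this note we obtain both of his theorems by answering this question directly for quasi-projective varieties.

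\begin{thm}\label{thpure}
Let $S$ be a finite, possibly empty, set of places of $K$, and let $X$ be a smooth, geometrically integral, quasi-projective $K$-variety. If $X$ satisfies strong approximation off $S$, then it satisfies purity of strong approximation off $S$.
\end{thm}

The first consequence is \cite[Th\'eor\`eme 1.5]{Bou}:

\begin{thm}[Boughattas]\label{thhom}
Let $X$ be a homogeneous space of a connected semisimple $K$-group. Then $X$ satisfies purity of strong approximation off every non-empty finite set of places.
\end{thm}

The second is \cite[Th\'eor\`eme 1.7]{Bou}:

\begin{thm}[Boughattas]\label{thci}
Let $X\subset\mathbf{P}^n_K$ be a smooth complete intersection of multidegree $(d_1,\dots,d_c)$ with $\sum d_i^2\leq n$, and let $D$ be a smooth hyperplane section of $X$. Then $X\setminus D$ satisfies purity of strong approximation off every non-empty finite set of places.
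\end{thm}

The idea is to deform the rational point itself, viewed as a section over $\Gamma$. The obstacle is that an $S$-integral point may have poles of any order along $S$. However, countably many smooth models suffice to absorb all such poles. As $\CC$ is uncountable, strong approximation forces one of these models to carry a family of sections through $g+1$ general points, where $g$ is the genus of $\Gamma$. Such a family contains a free section, and a free section can be moved off any subset of codimension $2$.

The tools are classical. Our lemma on models is a variant of the existence of weak N\'eron models \cite[Chapter 3]{BLR}. The translation of approximation into jets of sections is that of Hassett and Tschinkel \cite{HT}. That curves through general points are free, and that free curves avoid subsets of codimension $2$, belongs to the theory of Koll\'ar, Miyaoka and Mori \cite{KMM}, \cite[II.3.7, II.3.10--11]{Kol}. Versions for sections appear in the work of de Jong, He and Starr \cite{dJHS} and of McKinnon and Roth \cite[\S5]{MR}, and Boughattas uses the same dimension count for conics over $K$. What we add is the observation that strong approximation alone supplies a free section with prescribed jets, in a suitable non-proper model.

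Section~\ref{secprelim} contains the statements on models and on free sections, and Section~\ref{secpure} proves Theorem~\ref{thpure}. Section~\ref{secappl} deduces Theorems~\ref{thhom} and~\ref{thci} from the strong approximation theorems of \cite{CT} and \cite{CZ}. No result of \cite{Bou} is used.

\subsection*{Notation}

We identify the places of $K$ with the closed points of $\Gamma$. For a place $v$, we write $\sO_v\simeq\CC[[t]]$ for the ring of integers of $K_v$ and $\mathfrak m_v$ for its maximal ideal. The genus of $\Gamma$ is $g$ and its canonical sheaf is $\omega$.

In Sections~\ref{secprelim} and~\ref{secpure}, $X$ is a smooth, geometrically integral, quasi-projective $K$-variety. A \emph{smooth model} of $X$ is a smooth quasi-projective morphism $\sX\to\Gamma$ with generic fibre $X$. Some fibres $\sX_v$ may be empty. Smooth models exist by spreading out, and they are integral. The set $\sX(\sO_v)$ is open in $X(K_v)$, and the congruence classes modulo powers of $\mathfrak m_v$ form a basis of its topology. The sections of $\sX\to\Gamma$ are the points of $X(K)$ that lie in $\sX(\sO_v)$ for every $v$.

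\section{Smooth models and free sections}\label{secprelim}

\subsection{Absorbing poles}

The following lemma allows us to treat points with poles as sections of a smooth model.

\begin{lem}\label{lemmodel}
Let $\sX$ be a smooth model of $X$ and $\Sigma$ a finite set of places. There are smooth models $\sX^{(1)},\sX^{(2)},\dots$ of $X$, all equal to $\sX$ over $\Gamma\setminus\Sigma$, such that for each $v\in\Sigma$ and each $x\in X(K_v)$ we have $x\in\sX^{(m)}(\sO_v)$ for all large enough $m$.
\end{lem}

\begin{proof}
Embed $\sX$ as a dense open subset of an integral scheme $Y$ projective over $\Gamma$. After blowing up $Y\setminus\sX$, we may assume that this complement is the support of an effective Cartier divisor $\Delta$. Let $F$ be the pull-back to $Y$ of the divisor $\sum_{v\in\Sigma}v$. Let $\beta:Y_m\to Y$ be the blow-up of the scheme $\Delta\cap mF$, with exceptional divisor $E$. Then $\Delta_m=\beta^*\Delta-E$ is an effective Cartier divisor, and $Y_m\setminus\Delta_m$ equals $\sX$ over $\Gamma\setminus\Sigma$. By Hironaka's theorem \cite{Hir}, there is a projective birational morphism $Y'_m\to Y_m\setminus\Delta_m$, with $Y'_m$ non-singular, which is an isomorphism over the non-singular locus. Let $\sX^{(m)}$ be the open subset where $Y'_m\to\Gamma$ is smooth. It is a smooth model, equal to $\sX$ over $\Gamma\setminus\Sigma$.

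Let $v\in\Sigma$ and $x\in X(K_v)$. By properness, $x$ extends to an $\sO_v$-point of $Y$ and of $Y_m$. Along this point, $\Delta$ has a finite order $a$ and $mF$ has order $m$, so $E$ has order $\min(a,m)$. For $m\geq a$ the point therefore misses $\Delta_m$, and it lifts to an $\sO_v$-point of $Y'_m$ by properness. The lift is a formal section of $Y'_m\to\Gamma$, so the differential of this morphism is surjective at its closed point. Hence it lies in $\sX^{(m)}$.
\end{proof}

\subsection{Moving a section}

Let $\sX$ be a smooth model of $X$, let $A\geq0$ be a divisor on $\Gamma$, and let $j:A\to\sX$ be a $\Gamma$-morphism. The sections $\sigma$ of $\sX\to\Gamma$ with $\sigma|_A=j$ are parametrised by a scheme $\Sec(\sX,j)$, which is a countable disjoint union of quasi-projective $\CC$-schemes \cite[\S4.c]{Gro}. For such a section, put
\[
\sE_\sigma=\sigma^*\mathscr{T}_{\sX/\Gamma}\otimes\sO_\Gamma(-A).
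\]
We use the basic fact of deformation theory: \emph{the tangent space of $\Sec(\sX,j)$ at $\sigma$ is $H^0(\Gamma,\sE_\sigma)$, and $\Sec(\sX,j)$ is smooth at $\sigma$ if $H^1(\Gamma,\sE_\sigma)=0$} (compare \cite[II.1.7]{Kol}). Indeed, since $\sX\to\Gamma$ is smooth, a deformation of $\sigma$ fixing $j$ lifts along any small extension of Artin rings locally on $\Gamma$, and the local lifts form a torsor under $\sE_\sigma$. For $p\notin A$, the differential at $\sigma$ of the evaluation $\Sec(\sX,j)\to\sX_p$ is the restriction map $H^0(\Gamma,\sE_\sigma)\to\sE_\sigma|_p$.

We call $\sigma$ \emph{free} if $H^1(\Gamma,\sE_\sigma(-p))=0$ for every $p\in\Gamma(\CC)$. In that case $H^1(\Gamma,\sE_\sigma)=0$ and $\sE_\sigma$ is globally generated. Freeness is an open condition on $\sigma$: the pairs $(p,\sigma)$ with $H^1(\Gamma,\sE_\sigma(-p))\neq0$ form a closed set by semicontinuity, and $\Gamma$ is proper.

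\begin{prop}\label{propfree}
Let $b_0,\dots,b_g$ be distinct closed points of $\Gamma\setminus A$. Suppose that some integral subvariety $N$ of $\Sec(\sX,j)$ dominates, by evaluation, an irreducible component of $\sX_{b_0}\times\dots\times\sX_{b_g}$. Then, for every closed subset $\sZ\subset\sX$ of codimension at least $2$, there is a section $\tau$ with $\tau|_A=j$ and $\tau(\Gamma\setminus A)\cap\sZ=\emptyset$.
\end{prop}

\begin{proof}
By generic smoothness, the evaluation has surjective differential at some $\sigma\in N(\CC)$. A fortiori, the restriction map
\begin{equation}\label{eqsurj}
H^0(\Gamma,\sE_\sigma)\longrightarrow\bigoplus_{i=0}^g\sE_\sigma|_{b_i}
\end{equation}
is surjective. We claim that $\sigma$ is free. If not, Serre duality gives a point $p$ and a non-zero map $\sE_\sigma\to\omega(p)$. Its image $\sL$ is a line bundle and a quotient of $\sE_\sigma$, so by \eqref{eqsurj} the space $H^0(\Gamma,\sL)$ surjects onto $\bigoplus_i\sL|_{b_i}$. This gives the contradiction
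\[
g+1\leq h^0(\Gamma,\sL)\leq h^0(\Gamma,\omega(p))=g.
\]

Thus $\sigma$ has a smooth irreducible open neighbourhood $M$ in $\Sec(\sX,j)$ consisting of free sections. Consider the $\Gamma$-morphism
\[
ev:(\Gamma\setminus A)\times M\longrightarrow\sX,\qquad(p,\tau)\longmapsto\tau(p).
\]
Its source and target are smooth over $\Gamma$. Its differential along the fibres, $H^0(\Gamma,\sE_\tau)\to\sE_\tau|_p$, is everywhere surjective. So $ev$ is smooth, and $ev^{-1}(\sZ)$ has codimension at least $2$, that is, dimension at most $\dim M-1$. Its projection to $M$ therefore misses some $\tau\in M(\CC)$, which is the required section.
\end{proof}

\section{Purity of strong approximation}\label{secpure}

We now prove Theorem~\ref{thpure}. Lemma~\ref{lemmodel} is used twice: first for the poles of the adelic point to be approximated, then for the poles along $S$.

\begin{proof}[Proof of Theorem~\ref{thpure}]
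Let $Z\subset X$ be closed of codimension at least $2$, and put $U=X\setminus Z$. We may assume that $U(K_v)\neq\emptyset$ for all $v\in S$, so that $X(K)$ is dense in $X(\Ad)$. Let $(x_v)_{v\notin S}\in U(\Ad)$.

For a given smooth model of $X$, only finitely many $x_v$ fail to be integral. Applying Lemma~\ref{lemmodel} at these places, we get a smooth model $\sX$ with $x_v\in\sX(\sO_v)$ for all $v\notin S$. Let $\sU$ be the complement in $\sX$ of the closure of $Z$; it is a model of $U$. By definition of the adelic topology, it suffices to find, for each finite set $T$ of places disjoint from $S$ and each $r\geq1$, a point $u\in U(K)$ such that
\begin{equation}\label{eqgoal}
\begin{cases}
u\in\sX(\sO_v)\text{ and }u\equiv x_v \bmod\mathfrak m_v^r&\text{for }v\in T,\\
u\in\sU(\sO_v)&\text{for }v\notin S\cup T.
\end{cases}
\end{equation}
Put $A=r\sum_{v\in T}v$, and let $j:A\to\sX$ be given by the reductions of the $x_v$. Choose distinct places $b_0,\dots,b_g$ outside $S\cup T$, and put
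\[
P=\sX_{b_0}\times\dots\times\sX_{b_g}.
\]
This smooth complex variety is non-empty, because the $x_{b_i}$ are integral. Let $\sX^{(m)}$ be the models given by Lemma~\ref{lemmodel} for $\sX$ and $\Sigma=S$. They agree with $\sX$ outside $S$, so evaluation at the $b_i$ defines a morphism
\[
e:\coprod_{m\geq1}\Sec(\sX^{(m)},j)\longrightarrow P.
\]

This morphism is surjective on $\CC$-points. Indeed, let $(y_0,\dots,y_g)\in P(\CC)$. The points of $\prod_{v\notin S}\sX(\sO_v)$ that reduce to $j$ on $A$ and to $y_i$ at each $b_i$ form an open subset of $X(\Ad)$, which is non-empty by Hensel's lemma. By strong approximation, it contains some $x\in X(K)$. For $m$ large, $x$ also lies in $\sX^{(m)}(\sO_v)$ for all $v\in S$. It is then a section of $\sX^{(m)}$ over the whole of $\Gamma$, and $e$ sends it to $(y_0,\dots,y_g)$.

The source of $e$ has countably many irreducible components. As $\CC$ is uncountable, $P(\CC)$ is not covered by countably many nowhere dense Zariski closed subsets. Hence some irreducible component of some $\Sec(\sX^{(m)},j)$ dominates an irreducible component of $P$. Apply Proposition~\ref{propfree} to $\sX^{(m)}$ and to the closure $\sZ$ of $Z$ in $\sX^{(m)}$, which has codimension at least $2$. We obtain a section $\tau$ with $\tau|_A=j$ that avoids $\sZ$ over $\Gamma\setminus T$. Its generic point is a point $u\in U(K)$ satisfying \eqref{eqgoal}.
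\end{proof}

\section{Homogeneous spaces and affine complete intersections}\label{secappl}

In this section $S$ is a non-empty finite set of places. Recall that $K$ is dense in $\Ad$ by Riemann--Roch, so that affine spaces satisfy strong approximation off $S$.

\subsection{Proof of the two purity theorems}

We apply Theorem~\ref{thpure} to the following published results.

\begin{thm}[{Colliot-Th\'el\`ene \cite[Th\'eor\`eme 3.4]{CT}}]\label{thCT}
Every homogeneous space $X$ of a connected semisimple $K$-group $G$ satisfies strong approximation off $S$.
\end{thm}

\begin{thm}[{Chen--Zhu \cite[Theorem 1.3]{CZ}}]\label{thCZ}
Let $X\subset\mathbf{P}^n_K$ be a smooth complete intersection of multidegree $(d_1,\dots,d_c)$, with all $d_i\geq2$ and $\sum d_i^2\leq n$, and let $D$ be a smooth hyperplane section. Then $X\setminus D$ satisfies strong approximation off $S$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thhom}]
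A homogeneous space of a connected linear $K$-group is smooth, geometrically integral and quasi-projective. Combine Theorems~\ref{thCT} and~\ref{thpure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thci}]
The variety $X\setminus D$ is smooth, geometrically integral and affine. Eliminating a linear equation lowers both $n$ and $\sum d_i^2$ by one. So either $X\setminus D$ is an affine space or Theorem~\ref{thCZ} applies to it. In both cases it satisfies strong approximation off $S$, and Theorem~\ref{thpure} concludes.
\end{proof}

Theorem~\ref{thhom} also contains the two corollaries of \cite{Bou} on quadrics. If $q$ is a non-degenerate quadratic form in at least three variables and $\alpha\in K^\times$, then the affine quadric $q=\alpha$ and the complement of the projective quadric $q=0$ are both homogeneous under $SO(q)$.

\subsection{Complement on the two quoted theorems}

The proofs are now complete. The paper \cite{Bou} invokes the main ingredients of Theorems~\ref{thCT} and~\ref{thCZ} rather than their statements. To allow a comparison on equal terms, we recall the known short passage from these ingredients to the two theorems. The first five results below are all quoted without proof in \cite{Bou}, and the sixth is classical.

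\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Semisimple $K$-groups are quasi-split, and homogeneous spaces of connected linear $K$-groups have $K$-points \cite[III, \S2]{Ser}.
\item For a linear $K$-group $H$, every family of classes in $\prod_{v\notin S}H^1(K_v,H)$ that is trivial at almost all $v$ comes from $H^1(K,H)$ \cite[Th\'eor\`eme 3.3]{CT}.
\item The variety $X$ of Theorem~\ref{thCZ} satisfies weak approximation \cite{dJS}, \cite[Corollary 4.8]{Has}.
\item In the setting of Theorem~\ref{thCZ}, for $(x,y)$ in a dense open subset $O$ of $(X\setminus D)^2$, the smooth conics of $X$ through $x$ and $y$ that meet $D$ in a single point form a geometrically integral, rationally connected variety \cite[Theorem 1.8]{CZ}.
\item On a rationally connected $K$-variety, the $K$-points are Zariski dense \cite{GHS}, \cite{KMM}.
\item If $G$ is semisimple, simply connected and quasi-split over a field $k$, and $N^+,N^-$ are the unipotent radicals of two opposite Borel subgroups defined over $k$, then $N^+(k)$ and $N^-(k)$ generate $G(k)$ (Chevalley, Steinberg; see \cite{Gil}).
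\end{enumerate}

\begin{proof}[Theorem~\ref{thCT}, after \cite{CT}]
We may take $G$ simply connected; it is quasi-split by (a). The closure of $G(K)$ in $G(\Ad)$ is a subgroup. It contains $N^\pm(\Ad)$, since the varieties $N^\pm$ are affine spaces. By (f) it contains $G(K_v)$ for each $v\notin S$, so it is all of $G(\Ad)$. By (a) we may write $X=G/H$. By Hensel's lemma, a given smooth surjection of $K$-varieties is surjective on $\sO_v$-points of models for almost all $v$. Hence, by (b), any point of $X(\Ad)$ lifts to an adelic point of some twist $G^\xi\to X$ of the $H$-torsor $G\to X$. This twist is a $G$-torsor over $K$, so it is isomorphic to $G$ by (a). Approximate on $G^\xi$ and project to $X$.
\end{proof}

\begin{proof}[Theorem~\ref{thCZ}, after \cite{CZ}]
Put $V=X\setminus D$, and let $W=\prod_{v\notin S}W_v$ be a non-empty basic open subset of $V(\Ad)$. As $X$ is Fano, hence rationally connected, (e) gives a $K$-point $x$ in the first projection of $O$. The set $T$ of places $v\notin S$ with $x\notin W_v$ is finite. By (c) there is $y\in V(K)$ with $(x,y)\in O$ and $y\in W_v$ for all $v\in T$. By (d) and (e) there is a $K$-morphism $f$ from the affine line to $V$ with $f(0)=x$ and $f(1)=y$. The open set $f^{-1}(W)\subset\Ad$ contains the adele equal to $1$ on $T$ and to $0$ elsewhere. It therefore contains some $t\in K$, and $f(t)\in V(K)\cap W$.
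\end{proof}

\end{document}
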